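# Sort, Then Take Turns: A Short Proof That Position-Fair EF1 Mechanisms Exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahara, Mizutani, Oki and Yokoyama proved that there is a scale-invariant, polynomial-time mechanism for indivisible goods that returns an EF1 allocation and is position envy-free up to one good (PEF1). Their proof uses iterated maximum-weight matchings with exponentially large tie-breaking weights. We give a self-contained proof in three short paragraphs: sort the agents by their preference lists, then run round-robin. The same idea answers their open question on Pareto optimality and extends their theorem to monotone utilities. We also disprove their conjecture on maximum Nash welfare allocations.

## 1. The theorem and its background

### Definitions

We use the model of [MMOY]. There is a set $N$ of $n$ agents and a set $M=\{1,\dots,m\}$ of goods. Each agent $a$ has an additive utility function $u_a:2^M\to\mathbb R_{\ge0}$. Ties and zero values are allowed. For bundles $S,T\subseteq M$, write

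$$
S\succeq^1_a T\quad\text{if } T=\emptyset,\ \text{ or }\ u_a(S)\ge u_a(T\setminus\{g\})\text{ for some } g\in T .
$$

An *allocation* $(A_a)_{a\in N}$ is a partition of $M$ into possibly empty bundles. It is *envy-free up to one good* (EF1) if $A_a\succeq^1_a A_b$ for all agents $a,b$. For $a=b$ this condition holds automatically.

A *mechanism* maps an ordered tuple of $n$ utility functions to an ordered partition of $M$ into $n$ bundles. It does not see the agents' identities. Given a profile $(u_a)_{a\in N}$ and an *ordering*, that is, a bijection $\pi:N\to\{1,\dots,n\}$, we put $u_a$ in input position $\pi(a)$. Agent $a$ receives the bundle in output position $\pi(a)$, which we denote by $A^\pi_a$.

The mechanism is *PEF1* if, for every profile,

$$
A^\pi_a\succeq^1_a A^\sigma_a\qquad\text{for all agents } a \text{ and all orderings } \pi,\sigma .
$$

It is *scale-invariant* if multiplying each $u_a$ by its own positive constant never changes the output.

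**Theorem 1** (the main theorem of [MMOY]). *There is a scale-invariant PEF1 mechanism that always produces an EF1 allocation in polynomial time.*

### Previous work

To my knowledge, the only existing proof of Theorem 1 is the original one [MMOY, Section 3]. It adds dummy goods and computes $\lceil m/n\rceil$ successive maximum-weight matchings. The edge between position $i$ and good $g$ has weight

$$
2^{m+1}n\,\bigl(m-R(i,g)\bigr)+2^{m-g},
$$

where $R(i,g)$ is the rank of $g$ for the agent in position $i$. One lemma shows that these weights optimize two objectives lexicographically. A second shows by induction that the set of goods matched in each round is independent of the ordering. PEF1 and EF1 are then each derived from an exchange argument and a summation over the rounds.

Round-robin is well known to give EF1 allocations [CKM+], and the standard argument is reproduced below. However, round-robin in the input order is not PEF1 for $n\ge4$ [MMOY].

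Independence of the ordering was studied earlier in cake cutting, starting with Manabe and Okamoto [MO]. Two ideas from that setting are precursors of our proof:

- Chèze [C] runs an envy-free protocol under all $n!$ orderings and selects a canonical partition. He then uses envy-freeness to show that no agent's utility depends on the ordering. Our PEF1 step is the "up to one good" form of that deduction.
- Aigner-Horev and Segal-Halevi [AS] compare the agents' reports lexicographically in an order-independent proportional protocol.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no matchings, weights, dummy goods, auxiliary lemmas or cited results. Sorting makes the bundles themselves independent of the ordering, so every PEF1 inequality is already an EF1 inequality.

Section 3 contains three further results, none of which is needed for Theorem 1:

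- PEF1, EF1 and Pareto optimality are compatible for every $n$. This was proved for $n=2$ and left open in general in [MMOY].
- Theorem 1 holds for all monotone utilities.
- The conjecture of [MMOY] on maximum Nash welfare allocations fails for three agents.

## 2. Proof of Theorem 1

**The mechanism.**

1. For each agent, list all goods from most to least valuable, breaking ties in favor of the smaller good number.
2. Sort the $n$ lists lexicographically as sequences of integers, obtaining $L_1\le\dots\le L_n$. Equal lists stay in input order.
3. Let the lists take turns in the order $L_1,\dots,L_n,L_1,\dots,L_n,\dots$ until no goods remain. On its turn, a list takes its first entry that is still available. Each agent receives the goods taken by her list.

**EF1.** Let $a\ne b$ be agents, and suppose that $b$ receives at least one good. Between any two consecutive picks of $b$, agent $a$ picks once. She values her pick at least as much as the later of those two picks of $b$, since that good was still available. Summing over these pairs and using nonnegativity, $a$ values her own bundle at least as much as $b$'s bundle without its first pick.

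**PEF1.** Reordering the agents does not change the sorted sequence $L_1,\dots,L_n$, so it does not change the $n$ bundles formed in Step 3. Hence, for any orderings $\pi,\sigma$ and any agent $a$, we have $A^\sigma_a=A^\pi_b$ for some agent $b$. Since $A^\pi$ is EF1,

$$
A^\pi_a\ \succeq^1_a\ A^\pi_b\ =\ A^\sigma_a .
$$

**Scale-invariance and time.** Positive scaling changes no list, so it does not change the output. Step 1 takes $O(nm\log m)$ comparisons of values, and Step 2 takes $O(mn\log n)$ comparisons of good numbers. Step 3 scans each list at most once, in $O(nm)$ steps in total. ∎

**Remarks.** The mechanism guarantees more than the theorem asks. An agent whose list differs from everyone else's receives exactly the same bundle under every ordering.

Like the mechanism of [MMOY], ours uses a numbering of the goods that is fixed independently of the ordering of the agents. Neither result asserts invariance under renumbering the goods.

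## 3. Further results

The PEF1 paragraph above proves the following statement, without using additivity.

> **(∗)** Suppose that a mechanism always returns an EF1 allocation, and that for each profile the collection of bundles it forms is independent of the ordering. Then the mechanism is PEF1.

### 3.1 Pareto optimality

An allocation is *Pareto optimal* (PO) if no other allocation makes some agent better off and no agent worse off. Caragiannis et al. [CKM+] proved that every nonnegative additive profile has an allocation that is both EF1 and PO.

**Theorem 2.** *For every $n$, there is a scale-invariant PEF1 mechanism that always returns an EF1 and PO allocation.*

*Proof.* Fix any mechanism $F$ that always returns an EF1 and PO allocation. Divide each nonzero vector $(u_a(1),\dots,u_a(m))$ by the sum of its entries, and leave zero vectors unchanged. Sort the resulting vectors lexicographically, keeping equal vectors in input order. Apply $F$ to the sorted tuple, and give each agent the bundle assigned to her vector.

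Normalization makes this mechanism scale-invariant. Its output is EF1 and PO, because both properties are preserved by positive scaling and by renaming the agents. The tuple passed to $F$ is independent of the ordering, so the bundles are too. By (∗), the mechanism is PEF1. ∎

The mechanism calls $F$ only once, so known algorithms carry over.

- For fixed $n$, Mahara [M] computes an EF1 and PO allocation in polynomial time. With this choice of $F$, our mechanism runs in polynomial time for fixed $n$.
- For integer values at most $V$, Barman, Krishnamurthy and Vaish [BKV] compute an EF1 and PO allocation in time $\mathrm{poly}(n,m,V)$. On integer profiles we obtain the same bound by dividing each nonzero vector by the greatest common divisor of its entries instead of their sum.

We do not claim polynomial time for Theorem 2 in general.

### 3.2 Monotone utilities

In this subsection, utilities need only be *monotone*: $u_a(S)\le u_a(T)$ whenever $S\subseteq T$. They are accessed through questions of the form "is $u_a(S)>u_a(T)$?"

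We use the envy-cycle algorithm $E$ of Lipton et al. [LMMS], with ties broken by index. It is deterministic, uses only such questions, and returns an EF1 allocation in polynomial time.

A complete ranking of all bundles would be exponentially long. We therefore sort the agents only by answers that turn out to be needed.

**Theorem 3.** *For monotone utilities, there is a scale-invariant PEF1 mechanism that returns an EF1 allocation using polynomial time and polynomially many questions.*

*Proof.* Give each agent a binary word as a label, initially empty. Seat the agents in lexicographic order of their labels, breaking ties by input position, and run $E$ on this seating. Whenever $E$ asks the agent in some seat to compare $S$ and $T$, put the same question to every agent.

- If two agents with equal labels answer differently, append each agent's answer to her label, reseat the agents, and restart $E$.
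- Otherwise, give $E$ the answer it requested and continue.

Each restart increases the number of distinct labels, so there are at most $n-1$ restarts. The total time is therefore polynomial. The last run is a complete run of $E$, so its output is EF1. Positive scaling changes no answer, so the mechanism is scale-invariant.

Now compare the executions under two orderings. We show by induction on the number of questions that each agent has the same label in both, and that $E$ is in the same state in both. This holds initially. If it holds before a question, then the question is the same in both executions, and each agent answers it in the same way. Thus either both executions restart, with the same new labels, or neither does.

If neither restarts, the queried seat carries the same label in both executions, because the labels are sorted. All agents with that label agree on the answer, so $E$ receives the same answer in both. This completes the induction.

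Hence $E$ outputs the same bundles under both orderings, and (∗) gives PEF1. ∎

### 3.3 Maximum Nash welfare

We return to additive utilities. A *maximum Nash welfare* (MNW) allocation maximizes $\prod_a u_a(A_a)$.

For two agents with positive values, [MMOY] show that an agent's utilities in any two MNW allocations differ by at most her value for one good. They conjecture that this holds for all $n$. If true, it would give another route to PEF1 with Pareto optimality, needing no care over ties. It is false.

**Theorem 4.** *For every integer $k\ge2$, there is a three-agent instance with strictly positive values and the following property. Some agent values every good at most $1$, yet has utility $k$ in one MNW allocation and $2k$ in another.*

*Proof.* Take disjoint sets $P$ and $X$ of $k$ goods each, and two further goods $z$ and $q$. The values are as follows.

| | each good in $P$ | each good in $X$ | $z$ | $q$ |
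|---|:-:|:-:|:-:|:-:|
| $a$ | $1$ | $1$ | $\varepsilon$ | $\varepsilon$ |
| $b$ | $\varepsilon$ | $1$ | $2k$ | $\varepsilon$ |
| $c$ | $\varepsilon$ | $\varepsilon$ | $3$ | $1$ |

Call an allocation *clean* if nobody receives a good marked $\varepsilon$ in her row. In a clean allocation, $a$ holds $P$ and some number $j$ of goods from $X$. Agent $b$ holds the other $k-j$ goods of $X$, and $c$ holds $q$. The product of the utilities is

$$
\begin{cases}
4(k+j)(k-j)=4k^2-4j^2 & \text{if } c \text{ holds } z,\\[2pt]
(k+j)(3k-j)=4k^2-(k-j)^2 & \text{if } b \text{ holds } z.
\end{cases}
$$

So the maximum over clean allocations is $4k^2$, whatever the value of $\varepsilon$. It is attained by exactly two allocations, whose utility vectors are $(k,k,4)$ and $(2k,2k,1)$.

Consider an unclean allocation at $\varepsilon=0$. If its product is positive, move every good that its holder values at zero to an agent who values it positively. This gives a clean allocation with a strictly larger product. Hence, at $\varepsilon=0$, every unclean allocation has product less than $4k^2$.

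There are finitely many allocations, so these strict inequalities persist for all sufficiently small $\varepsilon\in(0,1)$. For such $\varepsilon$, the two allocations above are exactly the MNW allocations, and agent $a$ has the stated property. ∎

In particular, a mechanism that chooses an MNW allocation best for the agent in position 1 is not PEF1. In this instance it gives $a$ utility $2k$ when $a$ is first, and utility $k$ when $c$ is first.

## References

[AS] E. Aigner-Horev and E. Segal-Halevi. Envy-free matchings in bipartite graphs and their applications to fair division. arXiv:1901.09527.

[BKV] S. Barman, S. K. Krishnamurthy and R. Vaish. Finding fair and efficient allocations. *Proc. ACM EC*, 2018. arXiv:1707.04731.

[C] G. Chèze. Don't cry to be the first! Symmetric fair division algorithms exist. arXiv:1804.03833.

[CKM+] I. Caragiannis, D. Kurokawa, H. Moulin, A. D. Procaccia, N. Shah and J. Wang. The unreasonable fairness of maximum Nash welfare. *ACM Transactions on Economics and Computation* 7(3), Article 12, 2019.

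[LMMS] R. J. Lipton, E. Markakis, E. Mossel and A. Saberi. On approximately fair allocations of indivisible goods. *Proc. ACM EC*, 125–131, 2004.

[M] R. Mahara. A polynomial-time algorithm for fair and efficient allocation with a fixed number of agents. arXiv:2411.01810.

[MMOY] R. Mahara, R. Mizutani, T. Oki and T. Yokoyama. Position fair mechanisms allocating indivisible goods. *Proc. AAAI* 40(20), 2026. doi:10.1609/aaai.v40i20.38763. arXiv:2409.06423.

[MO] Y. Manabe and T. Okamoto. Meta-envy-free cake-cutting and pie-cutting protocols. *Journal of Information Processing* 20(3), 2012.
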